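# Resolving Hofstadter's Butterfly Below the Thermal Scale from In Situ Images

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deconvolving the density profile of a Fermi gas reveals the coarse structure of Hofstadter's butterfly, but a resolution $\epsilon$ costs $e^{c/\epsilon}$ measurements. We prove that the density correlations in the same in situ images remove this exponential cost. Under a nondegeneracy condition, site-resolved images of an ideal lattice Fermi gas in equilibrium determine its single-particle Hamiltonian in operator norm, up to gauge and time reversal. For finite-range hopping the number of images scales as $\epsilon^{-2}$ up to logarithms, a power that no quantum measurement can improve. For exponentially decaying hopping it is polynomial in $1/\epsilon$. The condition holds for the Hofstadter model in a smooth trap at every temperature and every flux other than $0$ and $1/2$. In a large enough sample, all gaps wider than $\epsilon$ are therefore resolved with $O(\epsilon^{-2}\ln^2\epsilon^{-1})$ images, without the local density approximation, knowledge of the trap, or precise thermometry.

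---

A particle hopping on a square lattice in a magnetic field has a spectrum with gaps on ever finer scales, known as Hofstadter's butterfly [1]. Its larger gaps have been seen in transport through graphene superlattices [2] and in time-domain spectroscopy of a qubit chain [3]. Any probe of the fractal must be judged by how its cost grows as the gaps get smaller.

Optical lattices realize the model directly [4], and quantum gas microscopes image fermions site by site [5]. These gases are hot compared with most of the gaps. Wang and Troyer [6] proposed to undo the thermal broadening of the density profile by the maximum entropy method, and their simulations recover the main bands. Other proposals extract Chern numbers from density plateaus [7] or from ground-state snapshot statistics [8], but do not give the spectrum.

The spectrum would follow if the Hamiltonian could be learned from its thermal state. Rigorous methods for this exist [9–11], but they measure off-diagonal observables, which in an optical lattice requires extra control such as a quench [12]. Occupation images give only the principal minors of the one-body density matrix. Loewy's theorem says when *exact* principal minors determine a matrix [13], and Aravind et al. recently gave an efficient algorithm for exact data [14]. Error bounds are known for real symmetric and real magnitude-symmetric matrices [15,16]. A magnetic field makes the matrix complex Hermitian, a case recognized as much harder [17].

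In this Letter we solve the noisy complex problem for lattice fermions and use it to reconstruct the butterfly. The main ingredients are a quantitative form of Loewy's theorem and a proof that the thermal Hofstadter state meets its hypotheses. All results are analytical.

We consider spinless fermions on a finite part of $\mathbb Z^2$, in the grand-canonical state of $\sum h_{xy}\hat c^\dagger_x\hat c_y$ at temperature $T$, with $k_B=1$. The diagonal of $h$ contains the trap and the chemical potential. The Hofstadter model has the nearest-neighbor elements

$$(H_\phi)_{xy}=-Je^{i\pi\phi\,x\wedge y},\qquad x\wedge y=x_1y_2-x_2y_1 . \tag{1}$$

On the infinite lattice we denote its spectrum by $\Sigma_\phi$ and its integrated density of states by $N(E)$. Throughout, $C$ and $c$ are positive constants that may change from line to line.

The method of Ref. [6] inverts the equation of state

$$\rho(\mu)=\int f(E-\mu)\,dN(E),\qquad f(E)=\frac1{e^{E/T}+1}. \tag{2}$$

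Its data are $M$ Gaussian samples of mean $\rho$ and variance $T\partial_\mu\rho$ at each of $N_\mu$ chemical potentials. To set a benchmark, we first adapt a standard lower bound for deconvolution [18].

**Proposition 1.** *Suppose an estimate $\hat N$ from these data achieves $\int|\hat N-N|\,dE\le\epsilon$ with probability $2/3$ for every particle-hole symmetric density of states on $[-4J,4J]$. Then $MN_\mu\ge c\,e^{cJ/\epsilon}$ for small $\epsilon$, with $c$ depending only on $T/J$.*

*Proof.* Take the Hofstadter $dN$ at $\phi=1/3$, and let $dN'$ be its $n$-point Gauss quadrature. It is symmetric and integrates polynomials of degree below $2n$ exactly. Since $dN$ has a density, there is an $\ell_0$ such that every set of length $\ell_0$ has weight at most $1/2$. Half the weight is then at least $\ell_0/2n$ from all nodes, so $\int|N-N'|\,dE\ge\ell_0/4n$.

Consider the ellipse with foci $\pm4J$ and semi-minor axis $\pi T/2$. On it, $f(1-f)$ and one of $f$, $1-f$, evaluated at $E-\mu$, are bounded by $Ce^{-|\mu|/T}$. The noise variance is at least $ce^{-|\mu|/T}$. By Bernstein's approximation theorem, the means and the variances for $N$ and $N'$ differ by at most $Ce^{-2ns}$ times the variance, where $\sinh s=\pi T/8J$. The relative entropy of the two data sets is thus at most $CMN_\mu e^{-4ns}$. For $n<\ell_0/8\epsilon$ the estimate distinguishes them, so this entropy is at least $c$. ∎

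The way past this limit is to keep the correlations that the profile discards. With $K=f(h)$, Wick's theorem gives

$$\Big\langle\prod_{x\in S}\hat n_x\Big\rangle=\det K_S , \tag{3}$$

where $K_S$ is the submatrix on the set $S$. These moments do not change under a gauge transformation (a diagonal unitary) or under complex conjugation. We show that nothing else is lost. In place of a prior on the spectrum we use the locality of $h$.

We image an $L\times L$ window $\Omega$ and measure distances in the maximum norm. We assume

$$|h_{xy}|\le We^{-\gamma|x-y|}\quad\text{for all }x\ne y\text{, and for }x=y\in\Omega . \tag{4}$$

Hoppings, fluxes and potential are otherwise unknown and may vary in space.

Fix a width $w$ with $3\le w\le L$. A *corridor* is the set swept by a $w\times w$ square that slides horizontally and then vertically, by distances that may be zero. A *split* of a set is a partition into parts $X,Y$ with at least two sites each. We require, for some $\nu>0$:

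**(A)** On every plaquette of $\Omega$, with corners $1,2,3,4$ in cyclic order, $|\mathrm{Im}\,K_{12}K_{23}K_{34}K_{41}|\ge\nu$.

**(B)** For every split of every corridor in $\Omega$, the block $K_{XY}$ has a $2\times2$ minor of modulus at least $\nu$.

Condition (A) says that time reversal is broken locally, and it implies $|K_{xy}|\ge\nu$ on bonds. Condition (B) is Loewy's rank condition with a margin. From here on, constants depend only on $W/T$, $\gamma$, $\nu$ and $w$.

**Theorem.** *Assume (4), (A) and (B). Choose a cutoff $R\ge1$ and a failure probability $p\le1/2$, and put*

$$\lambda=\ln(L/p),\qquad \tau_R=\max_{x\in\Omega}\sum_{|y-x|>R}|h_{xy}| .$$

*From $M$ independent images one can construct $\hat h$ with the following property. With probability at least $1-p$, there is a matrix $\tilde h$, gauge equivalent to $h$ or to $\bar h$, such that*

$$\|(\hat h-\tilde h)_{\Omega'}\|\le Te^{CR}\Big(\frac{\lambda}{\sqrt M}+\frac{L\lambda^{3/2}}{M}\Big)+CR^2\tau_R . \tag{5}$$

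*Here $\Omega'$ is $\Omega$ with a margin of width $C\ln M$ removed.*

For hopping of fixed finite range $R$ we have $\tau_R=0$. Accuracy $\epsilon$ then takes

$$M=O\big[(T/\epsilon)^2\lambda^2+(T/\epsilon)L\lambda^{3/2}\big]$$

images. For general $h$, the choice $R=\lceil(2/\gamma)\ln(T/\epsilon)\rceil$ gives $M=(T/\epsilon)^C(\lambda^2+L\lambda^{3/2})$ for small $\epsilon$. By Weyl's inequality, every eigenvalue of $h_{\Omega'}$ is recovered to within $\epsilon$.

For the proof we set $T=1$ and collect some standard estimates. Summing over fermionic Matsubara frequencies $\omega$,

$$f(h)-f(h')=\sum_\omega(h-i\omega)^{-1}(h-h')(h'-i\omega)^{-1}. \tag{6}$$

By (4), a similarity transformation with $\mathrm{diag}(e^{\pm\eta|x-x_0|})$ changes $h$ by $O(\eta)$ in norm. For small fixed $\eta$, the resolvent entries are therefore at most $2e^{-\eta|x-y|}/|\omega|$ [19]. Hence

$$|f(h)_{xy}-f(h')_{xy}|\le C\sum_{u,v}e^{-\eta|x-u|}\,|h_{uv}-h'_{uv}|\,e^{-\eta|v-y|}. \tag{7}$$

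Taking for $h'$ the diagonal of $h$ gives $|K_{xy}|\le Ce^{-c|x-y|}$. A unit vector $\psi$ supported in $\Omega$ has $\|h\psi\|\le C$, so $c\le K_\Omega\le1$. Finally, if $-f'\ge m$ on an interval containing both spectra, expansion in the two eigenbases gives

$$\mathrm{Tr}\,[(h-h')(f(h')-f(h))]\ge m\,\mathrm{Tr}\,(h-h')^2 . \tag{8}$$

We now come to the central step, the stable inversion of Eq. (3).

**Lemma.** *Let $\Lambda\subset\Omega$ be a corridor of $n$ sites and let $A=K_\Lambda$. If $B$ is Hermitian and $|\det B_S-\det A_S|\le\delta\le1$ for all $S\subset\Lambda$, then $B$ or $\bar B$ is gauge equivalent to a matrix within $e^{Cn}\delta$ of $A$.*

The difficulty is that distant entries of $A$ may vanish, so their phases cannot be read from short loops. Following an idea used for exact data in Ref. [14], we add a random diagonal matrix before inverting. What we must supply is a lower bound on every quantity by which we divide.

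*Proof.* For a diagonal matrix $t$ with entries in $[0,t_0]$, let

$$G(t)=(A^{-1}+t)^{-1},\qquad Z(t)=\det(1+tA)=\sum_S\det A_S\prod_{a\in S}t_a .$$

Physically, $t$ reweights each image by $\prod_a(1+t_an_a)$. We have $c\le G\le1$, $\|G-A\|\le t_0$ and $1\le Z\le2^n$. Writing $\partial_a=\partial/\partial t_a$,

$$\partial_aG_{xy}=-G_{xa}G_{ay},\qquad \det G_S=\frac1Z\Big(\prod_{a\in S}\partial_a\Big)Z . \tag{9}$$

By Jacobi's identity, $Z$ times any minor of $G$ is affine in each $t_a$. We fix $t_0\le1/4$ so small that all lower bounds of order $\nu$ or $\nu^2$ used below pass from $A$ to $G$ with the loss of a factor 2. Define

$$\Delta(xy|uv)=G_{xu}G_{yv}-G_{xv}G_{yu},\qquad \chi(xyu)=\mathrm{Im}\,G_{xy}G_{yu}G_{ux}.$$

Let $\mathbb E$ denote the uniform average over $t$. For a nonzero polynomial $q$ of degree at most three in one variable, factorization and Hölder's inequality give

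$$\mathbb E\ln(1+|q'/q|)\le C,\qquad \mathbb E|q|^{-1/6}\le C(\max|q|)^{-1/6}. \tag{10}$$

Let $F$ be an entry of $G$, a $\Delta$ or a $\chi$. Then $Z^3F$ has degree at most three in each variable. Applying the second bound to one variable at a time gives $\mathbb E|F|^{-1/6}\le e^{Cn}(\max|F|)^{-1/6}$.

Call $F$ *large* if $\max|F|\ge e^{-Cn}$. There are $O(n^4)$ such functions. Averaging the sum of their powers $|F|^{-1/6}$ shows that any collection of large ones is bounded below by $e^{-Cn}$ at a common point $t$, with a larger $C$.

*Step 1: all entries are large.* On a bond $(a,b)$, Eq. (9) gives $|G_{xa}|\le C|\partial_aG_{xb}|$. By (10), $\mathbb E\ln|G_{xb}|\ge\mathbb E\ln|G_{xa}|-C$. Start from $G_{xx}\ge c$ and follow a path to $y$.

*Step 2: $\Delta(xy|uv)$ is large for distinct sites.* Fix $d\ge w$ so that $|K_{ab}|\le\nu/2$ for $|a-b|\ge d$. Given $y$ and $v$, let $\Gamma$ consist of the pairs $(a,b)$ that have $|a-b|\le d$, or have a member within distance $d$ of $y$ or $v$. Then $|\Gamma|\le Cn$.

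We claim that every split with $y\in X$ and $v\in Y$ has a minor of modulus at least $c$ whose four entries lie in $\Gamma$. If the partition splits some $w\times w$ square of $\Lambda$, apply (B) to that square. Otherwise each square has at most one site on its minority side. Since neighboring squares overlap, all have the same majority side, say $Y$; the other case is symmetric. No two sites of $X$ are then adjacent.

If $X$ lies within distance $d$ of $y$, apply (B) to $\Lambda$. If not, take a site $y'\in X$ with $|y-y'|>d$. The rows $y,y'$, with a neighbor of each as columns, give a minor of modulus at least $3\nu^2/4$. This proves the claim.

Now let $x\ne y$, $u\ne y$ and $v\notin\{x,y,u\}$, allowing $u=x$. Suppose $\Delta(xy|uy)\not\equiv0$, and define

$$G'_{ab}=G_{ab}-\frac{G_{au}G_{xb}}{G_{xu}},\qquad F_b=G'_{yb}=\frac{\Delta(xy|ub)}{G_{xu}} .$$

Row $x$ and column $u$ of $G'$ vanish. Differentiation gives $\partial_aF_b=-F_aG'_{ab}$.

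Fix a generic $t$ and a level $s$ with $|F_v|<s<|F_y|$. Let $X=\{a:|F_a|>s\}$, which contains $y$. Its complement $Y$ contains $u$ and $v$. If $u\ne x$, or if $X=\{y\}$, put $x$ into $X$. The result is a split.

Since $G-G'$ has rank one, the claim yields a pair $(a,b)\in\Gamma$ across this split with $|G'_{ab}|\ge c$. Here $a\ne x$, because row $x$ vanishes. Therefore

$$|F_b|\le s<|F_a|\le C|\partial_aF_b| .$$

In particular $F_b\not\equiv0$, and $\ln s$ lies in the interval $[\ln|F_b|,\ln|F_a|]$. This interval has length at most $\ln(1+C|\partial_aF_b/F_b|)$. Such intervals cover all the levels, so

$$\ln|F_y/F_v|\le\sum_{(a,b)\in\Gamma,\;F_b\not\equiv0}\ln\big(1+C|\partial_aF_b/F_b|\big).$$

Each $F_b$ is a ratio of functions affine in $t_a$. Averaging with (10) gives

$$\mathbb E\ln|\Delta(xy|uv)|\ge\mathbb E\ln|\Delta(xy|uy)|-Cn .$$

Start from the principal minor $\Delta(xy|xy)\ge c$. One application reaches $\Delta(xy|xv)=\Delta(yx|vx)$. A second reaches $\Delta(yx|vu)=\Delta(xy|uv)$.

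*Step 3: $\chi(xyu)$ is large for distinct sites.* On a plaquette, the triangle products for $123$ and $134$ multiply to $|G_{13}|^2G_{12}G_{23}G_{34}G_{41}$. By (A) and Step 1, one of $\chi(123)$ and $\chi(134)$ is large. It suffices to show that if $\chi(xyv)$ is large then so is $\chi(xyu)$, since three such replacements reach any triangle. Put

$$e_{ab}=\frac{G_{ab}}{G_{av}G_{vb}},\qquad (e_1,e_2,e_3)=(e_{xy},e_{yu},e_{ux}).$$

Up to sign, and up to denominators that are products of entries of $G$, the quantities $\mathrm{Im}\,e_1$, $e_2-\bar e_1$ and $e_3-\bar e_1$ equal $\chi(xyv)$, $\Delta(yv|ux)$ and $\Delta(uy|xv)$. Choose $t$ where these and all entries are at least $e^{-Cn}$ in modulus.

Varying $t_v$ replaces $G_{ab}$ by $G_{ab}-sG_{av}G_{vb}$, where $s$ sweeps a subinterval of $[-1,1]$ of length at least $t_0/2$. It turns $\chi(xyu)$ into

$$|G_{xv}G_{yv}G_{uv}|^2\,\mathrm{Im}\,P(s),\qquad P(s)=\prod_i(e_i-s).$$

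Let $\bar P$ have the conjugate coefficients. Then

$$(P-\bar P)(\bar e_1)=(e_1-\bar e_1)(e_2-\bar e_1)(e_3-\bar e_1). \tag{11}$$

So the quadratic $P-\bar P$ has modulus at least $e^{-Cn}$ at a point of modulus at most $e^{Cn}$. It must then reach $e^{-Cn}$ on the interval, with a larger $C$.

*Step 4: reconstruction.* Fix a site $v$, and a $t$ at which all the quantities of Steps 1–3 are at least $e^{-Cn}$ in modulus. We may assume $\delta\le e^{-C'n}$ with $C'$ large. Otherwise the lemma is trivial, because minors of order at most two bound the entries of $B$. Write $\approx$ for equality up to $e^{Cn}\delta$.

By (9), the Hermitian matrix $G^B=B(1+tB)^{-1}$ has principal minors $\approx$ those of $G$. Orders one to three give $G_{aa}$, $|G_{ab}|$ and the real parts of all triangle products. They therefore give $|e_{ab}|$ and $\mathrm{Re}\,e_{ab}$. Since $|\mathrm{Im}\,e_{ab}|\ge e^{-Cn}$, each pair satisfies either $e^B_{ab}\approx e_{ab}$ or $e^B_{ab}\approx\bar e_{ab}$.

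For a triple $x,y,u$ not containing $v$, the triangle product gives $\mathrm{Re}(e_1e_2e_3)$. The four-cycles in the minor on $\{x,y,u,v\}$ give $\mathrm{Re}(e_1e_2+e_2e_3+e_3e_1)$. Suppose the three pairs do not make the same choice. After relabeling and an overall conjugation, only $e_1$ is conjugated. Then $\mathrm{Im}(e_2e_3)\approx0$ and $\mathrm{Im}(e_2+e_3)\approx0$.

For $Q(s)=(e_2-s)(e_3-s)$ this implies

$$(e_2-\bar e_2)(e_3-\bar e_2)=(Q-\bar Q)(\bar e_2)\approx0 ,$$

which contradicts Steps 2 and 3. Thus all pairs make the same choice. In the gauge where column $v$ of both matrices is positive, $G^B$ or its conjugate is $\approx G$. The map $G\mapsto G(1-tG)^{-1}$ is Lipschitz here and commutes with gauge transformations and conjugation. It returns $B$ and $A$. ∎

We next turn to noisy images, and construct $\hat h$ in three stages.

*Proof of the Theorem.* *Stage 1: local fits.* Use all corridors in $\Omega$ whose two slides are at most $R$. They have $n\le CR$ sites, and every pair with $|x-y|\le R$ lies in one of them. By Hoeffding's inequality and a union bound, with probability $1-p/2$ all empirical moments (3) on these corridors have error at most

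$$\delta=C\sqrt{(R+\lambda)/M}.$$

On each corridor, fit a Hermitian matrix to the moments by least squares. By the Lemma, the fit is within $e^{CR}\delta$ of $K_\Lambda$, up to gauge and conjugation. We may assume that this error is small, since otherwise (5) is trivial.

By (A), the sign of the imaginary part of a plaquette product shows whether two fits sharing that plaquette are conjugate to each other. The corridors are connected through shared plaquettes, so we can orient all fits alike. The remaining global choice is that between $h$ and $\bar h$, and we suppose it is $h$.

*Stage 2: a common gauge.* Let $\theta_j$ be the phase of the product of $K$ around plaquette $j$. Estimate it by $\hat\theta_j$, using a fixed $w\times w$ square containing $j$. Choose any bond phases on $\Omega$ with circulations $\hat\theta_j$.

For each pair with $|x-y|\le R$, fix a corridor and a path in it from $x$ to $y$. The ratio of $K_{xy}$ to the product of the phases of $K$ along the path is gauge invariant. Multiply its estimate by the chosen bond phases along the path, and call the result $\hat K_{xy}$. If $\alpha$ is any real bond field with $\mathrm{curl}\,\alpha=\hat\theta-\theta$, then in a suitable gauge for $h$,

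$$\epsilon_K:=\max_{|x-y|\le R}|\hat K_{xy}-K_{xy}|\le e^{CR}\delta+CR\max_e|\alpha_e| . \tag{12}$$

A worst-case bound on $\alpha$ would be of order $L\delta$, but the flux errors largely cancel. Take the Coulomb gauge $\alpha=\mathrm{curl}^{\mathsf T}\,\mathsf D^{-1}(\hat\theta-\theta)$, where $\mathsf D=\mathrm{curl}\,\mathrm{curl}^{\mathsf T}$ is the Dirichlet Laplacian on plaquettes. Write $\alpha_e=\sum_jg_{ej}(\hat\theta_j-\theta_j)$.

The normalized sine mode with index $k\in\{1,\dots,L-1\}^2$ has eigenvalue at least $c|k|^2/L^2$ and gradient at most $C|k|/L^2$. Hence

$$\sum_jg_{ej}^2\le C\sum_k|k|^{-2}\le C\lambda,\qquad \sum_j|g_{ej}|\le CL\sqrt\lambda . \tag{13}$$

We now linearize $\hat\theta_j$. On its square, let $\mathcal M$ be the derivative at $K$ of the vector of principal minors, and let $\xi$ be the error of the empirical moments. Apply the Lemma to infinitesimal perturbations, for which (A) excludes conjugation. It shows that the kernel of $\mathcal M$ consists of gauge directions and that the pseudoinverse $\mathcal M^+$ has norm at most $C$.

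In a suitable gauge the fit is $K+V$ with $V=O(\delta)$. Its normal equation reads $\mathcal M^{\mathsf T}(\mathcal MV-\xi)=O(\delta^2)$. So $V=\mathcal M^+\xi+O(\delta^2)$, up to a gauge direction. Consequently $\hat\theta_j-\theta_j$ equals, up to $O(\delta^2)$, the average over images of a fixed, bounded, centered function $z_j$ of the occupations in the square.

By (3) and the decay of $K$, we have $|\mathrm{Cov}(z_j,z_{j'})|\le Ce^{-c|j-j'|}$. By (13), the variable $\sum_jg_{ej}z_j$ has variance at most $C\lambda$ and modulus at most $CL\sqrt\lambda$. Bernstein's inequality and a union bound over bonds give, with probability $1-p/2$,

$$\max_e|\alpha_e|\le C\Big(\frac\lambda{\sqrt M}+\frac{L\lambda^{3/2}}M+L\sqrt\lambda\,\delta^2\Big).$$

Thus $\epsilon_K$ is bounded by the first term of (5).

*Stage 3: maximum entropy.* Let $\hat h$ minimize the convex function

$$\mathrm{Tr}\ln(1+e^{-g})+\mathrm{Tr}\,\hat Kg$$

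over Hermitian matrices $g$ on $\Omega$ of range $R$ that obey (4). This is the dual maximum entropy fit used for Hamiltonian learning in Ref. [9].

Let $h'$ be $h_\Omega$ truncated to range $R$, and put $V=\hat h-h'$. The constraints act on each entry separately, and $h'$ satisfies them. Optimality therefore gives, for every pair,

$$\mathrm{Re}\,\bar V_{xy}\,[f(h')-f(\hat h)]_{xy}\le\mathrm{Re}\,\bar V_{xy}\,[f(h')-\hat K]_{xy}. \tag{14}$$

By (6), $f(h')-f(\hat h)=\mathcal LV$, where

$$\mathcal LV=-\sum_\omega(\hat h-i\omega)^{-1}V(h'-i\omega)^{-1}.$$

As in (8), $\mathcal L\ge m\ge c$ in the Hilbert–Schmidt inner product. Let $\Theta=\mathrm{diag}(e^{-\eta|x-x_0|})$. Then $\Theta\mathcal LV=\mathcal L_\Theta(\Theta V)$, where $\mathcal L_\Theta$ has $\hat h$ replaced by $\Theta\hat h\Theta^{-1}$. For small fixed $\eta$ we have $\|\mathcal L_\Theta-\mathcal L\|\le C\eta\le m/2$.

Multiply (14) by $\Theta_{xx}^2$, sum, and use the Cauchy–Schwarz inequality. This gives

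$$\|\Theta V\|_{\rm HS}^2\le C\sum_{|x-y|\le R}\Theta_{xx}^2\,|f(h')_{xy}-\hat K_{xy}|^2 .$$

By (7) and (12),

$$|f(h')_{xy}-\hat K_{xy}|\le\epsilon_K+C\tau_R+Ce^{-c\,\mathrm{dist}(x,\Omega^c)} .$$

For $x_0\in\Omega'$, row $x_0$ of $V$ thus has Euclidean norm at most $CR(\epsilon_K+\tau_R+1/M)$. It has at most $(2R+1)^2$ nonzero entries. The norm of a Hermitian matrix is at most its largest absolute row sum, and (5) follows. ∎

For fixed $R$, the computation consists of $O(L^2)$ fits of bounded size and one convex program.

It remains to verify (A) and (B) for the system of interest. A high-temperature expansion would cover only $T\gg J$, so we use a variational argument.

**Proposition 2.** *Fix $T>0$, $J$, $W$, $\gamma$ and a flux with $\sin2\pi\phi\ne0$. There are $\zeta,\nu>0$ and a width $w$ with the following property. Suppose $h$ obeys (4), and within distance $1/\zeta$ of each site of $\Omega$ it agrees with $H_\phi-\mu$, up to gauge, to within $\zeta$ in each entry. Here $\mu\in[-W,W]$ may depend on the site. Then (A) and (B) hold.*

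This covers smooth traps, weak disorder in potential and flux, and weak longer-range hopping.

*Proof.* First take $h=H_\phi-\mu$ on the infinite lattice. Magnetic translation symmetry gives $K_{xy}=e^{i\pi\phi x\wedge y}k(y-x)$. Rotations, Hermiticity, and reflections combined with conjugation make $k$ real and invariant under the symmetries of the square. Put $k_1=k(1,0)$.

For an integer $j\ne0$, relabel the sites by the shear $(x_1,x_2)\mapsto(x_1-jx_2,x_2)$, which preserves $x\wedge y$. Then apply the gauge transformation $\sigma^{x_2}$ with $\sigma=\pm1$. This produces a unitarily equivalent $h'$ with the same magnetic translation symmetry, which hops along $(1,0)$ and $(j,1)$. The kernel of $f(h')$ has $k'(r)=\sigma^{r_2}k(r_1-jr_2,r_2)$.

Inequality (8) also holds for the trace per site, since that trace is nonnegative on products of spectral projections. Its two sides are $4J[k_1-\sigma k(j,1)]$ and $4mJ^2$. Therefore

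$$|k(j,1)|\le k_1-mJ\qquad(j\ne0). \tag{15}$$

In particular $k_1\ge mJ$. The plaquette product is $k_1^4e^{2\pi i\phi}$, which gives (A).

For (B), choose $d\ge2$ so that $|K_{xy}|\le mJ/4$ for $|x-y|\ge d$, for every $h$ obeying (4). Take $w=3d+1$. Consider a split of a corridor. There are three cases.

*(a) Some $2\times3$ block is split.* Label its rows $1,2,3$ and $4,5,6$. If one of its plaquettes is divided two against two, it has a minor of modulus at least $k_1^2-k(1,1)^2$, or one of modulus $k_1^2|1-e^{2\pi i\phi}|$.

Otherwise, up to symmetry, one side of the block is $\{1,3\}$, $\{1,6\}$ or $\{1,2,4\}$. Use respectively the minors with rows and columns $(13|46)$, $(16|25)$ and $(42|53)$. Their moduli are at least

$$k_1^2-k(2,1)^2,\qquad k_1^2-k(1,1)^2,\qquad k_1^2-k_1|k(2,1)| .$$

All are positive by (15).

If no such block is split, overlapping blocks have the same majority side, say $Y$. Then no two sites of $X$ are adjacent.

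*(b) Two sites of $X$ are more than $d$ apart.* Take them as rows and a neighbor of each as columns. The minor has modulus at least $k_1^2-(mJ/4)^2$.

*(c) $X$ has diameter at most $d$.* Among the nonzero vectors maximizing $|k|$, let $s$ have the greatest Euclidean length. Then $|s|\le d$.

Up to reflections, the corridor is the union of two rectangles of width $w$ with a common corner at the origin of the positive quadrant. For each coordinate, make the component of $s$ nonnegative if some site of $X$ has that coordinate below $d$, and nonpositive otherwise. Then for every $y\in X$, the rectangle with corners $y$ and $y+s$ lies in the corridor.

Let $x\in X$ maximize $x\cdot s$, so that $b=x+s\in Y$. For any other $y\in X$, the vector $b-y$ is longer than $s$. Hence $|K_{yb}|<|K_{xb}|=|k(s)|$. If one such $y$ has $y+s\in Y$, the minor with rows $x,y$ and columns $x+s,y+s$ is nonzero.

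Otherwise, repeatedly adding $s$ to a site of $X$ must lead to $x$, so $y=x-s\in X$. Let $e$ be a unit step from $y$ toward $x$. Both $y+e$ and $x-e$ lie in $Y$. Suppose rows $y$ and $x$ were proportional on the columns $b$, $y+e$ and $x-e$. Column $b$ shows that the ratio has modulus $r<1$. The other two columns give $k_1=r|k(s-e)|=r^2k_1$, a contradiction. So again some minor is nonzero.

Up to translation, cases (a) and (c) involve finitely many local configurations. In each, the largest minor is positive and continuous in $\mu$, so it is bounded below on $[-W,W]$. By (7), the entries of $K$ that these cases and (A) use change arbitrarily little as $\zeta\to0$. Case (b) uses only the bond values and the uniform decay. ∎

The power $\epsilon^{-2}$ in the Theorem is optimal. Change the modulus of one hopping of $H_\phi$ by $3\epsilon$. For small $\epsilon$, both Hamiltonians are covered by Proposition 2, and no estimate is within $\epsilon$ of both in any gauge. The symmetrized quantum relative entropy of their thermal states is

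$$\mathrm{Tr}[(h-h')(f(h')-f(h))]/T\le 9\epsilon^2/2T^2 .$$

By Pinsker's inequality, any measurement that distinguishes them needs $M\ge c(T/\epsilon)^2$ copies, even a joint measurement of all copies. For $L=O(T/\epsilon)$, plain imaging attains this bound up to logarithms.

The temperature need not be measured. The images depend only on $h/T$, and the construction returns this ratio given an upper bound on $W/T$. Dividing by a reconstructed hopping amplitude gives the spectrum in units of $J$.

Finally, we assemble the butterfly. Suppose the hopping is given by Eq. (1) and the unknown trap is smooth enough for Proposition 2. The reconstruction is not told the form of the hopping. Let $\hat H$ be $\hat h_{\Omega'}$ with its diagonal deleted, which removes the trap, and let $\hat N$ be its eigenvalue counting function per site.

To exclude edge states we use a rectangular truncation, as in Ref. [20]. Define $\hat d(E)$ as the minimum of $\|(\hat H-E)\psi\|$ over unit vectors $\psi$ that vanish on the outermost sites of $\Omega'$.

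**Corollary.** *Let $\epsilon$ be the right side of (5), and let $L'\ge3$ be the side of $\Omega'$. With probability at least $1-p$,*

$$\sup_E\big|\hat d(E)-\mathrm{dist}(E,\Sigma_\phi)\big|\le2\epsilon+\frac{CJ}{L'},\qquad \int|\hat N-N|\,dE\le2\epsilon+\frac{CJ}{L'} .$$

*Proof.* Up to gauge and conjugation, $\hat H$ is within $2\epsilon$ of $H_\phi$ restricted to $\Omega'$. The bound $\hat d\ge\mathrm{dist}(E,\Sigma_\phi)-2\epsilon$ follows at once.

For the converse, take a unit vector $\psi$ on the infinite lattice that nearly minimizes $\|(H_\phi-E)\psi\|$. Let $\beta_z$ be the translates of a tent function that fits inside the outermost sites of $\Omega'$, normalized by $\sum_z\beta_z^2=1$. Then $\sum_z\|[H_\phi,\beta_z]\psi\|^2\le CJ^2/L'^2$. So some normalized $\beta_z\psi$ has a residual exceeding that of $\psi$ by at most $CJ/L'$. A magnetic translation moves it into $\Omega'$.

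For the second bound, cut the lattice into copies of $\Omega'$. This perturbation has rank $O(1/L')$ per site, so it changes $N(E)$ by $O(1/L')$ on $[-4J,4J]$. Weyl's inequality supplies the term $2\epsilon$. ∎

A window of side $L\sim J/\epsilon$ and

$$M=O\big[(J/\epsilon)^2\ln^2(J/\epsilon)\big]$$

images thus locate every gap wider than a constant times $\epsilon$, and produce no false gap of that width. The same data give the density of states in the metric of Proposition 1, for which deconvolution of the profile needs $e^{cJ/\epsilon}$ measurements. The two excluded fluxes, $0$ and $1/2$, have no open gaps.

More broadly, temperature limits what the equation of state reveals about a spectrum far more severely than it limits the images themselves. Our result concerns how the cost scales with resolution. The constants are not optimized, and they deteriorate at very low or very high $T/J$ and as $\phi$ approaches $0$ or $1/2$. We have not determined the number of images at which the method overtakes maximum entropy deconvolution in practice. The proof also assumes an ideal gas in grand-canonical equilibrium and faithful single-site detection. Whether occupation images determine an interacting Hofstadter Hamiltonian at every temperature remains to be settled.

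---

[1] D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).

[2] C. R. Dean et al., Nature **497**, 598 (2013); L. A. Ponomarenko et al., Nature **497**, 594 (2013); B. Hunt et al., Science **340**, 1427 (2013).

[3] P. Roushan et al., Science **358**, 1175 (2017).

[4] M. Aidelsburger et al., Phys. Rev. Lett. **111**, 185301 (2013); H. Miyake et al., Phys. Rev. Lett. **111**, 185302 (2013).

[5] L. W. Cheuk et al., Phys. Rev. Lett. **114**, 193001 (2015).

[6] L. Wang and M. Troyer, *Seeing Hofstadter's Butterfly in Atomic Fermi Gases*, arXiv:1309.4097.

[7] R. O. Umucalılar, H. Zhai, and M. Ö. Oktel, Phys. Rev. Lett. **100**, 070402 (2008).

[8] Y.-H. Wan, arXiv:2612.48317.

[9] A. Anshu, S. Arunachalam, T. Kuwahara, and M. Soleimanifar, Nat. Phys. **17**, 931 (2021).

[10] J. Haah, R. Kothari, and E. Tang, Nat. Phys. **20**, 1027 (2024); T. Bergamaschi, arXiv:2610.01074; T. H. Yang, arXiv:2611.01520.

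[11] M. Fanizza, C. Rouzé, and D. Stilck França, arXiv:2411.03163; R. Rubin, arXiv:2611.13428.

[12] M. Gluza and J. Eisert, arXiv:2005.09000.

[13] D. J. Hartfiel and R. Loewy, Linear Algebra Appl. **58**, 147 (1984); R. Loewy, Linear Algebra Appl. **78**, 23 (1986).

[14] A. Aravind, A. Chatterjee, S. Ghosh, R. Gurjar, R. Raj, and C. Saha, arXiv:2603.04255.

[15] J. Urschel, V.-E. Brunel, A. Moitra, and P. Rigollet, arXiv:1703.00539.

[16] V.-E. Brunel and J. Urschel, arXiv:2404.06302.

[17] S. Aaronson and S. Grewal, arXiv:2102.10458.

[18] J. Fan, Ann. Statist. **19**, 1257 (1991); for moment matching, see W. Kong and G. Valiant, Ann. Statist. **45**, 2218 (2017).

[19] J. M. Combes and L. Thomas, Commun. Math. Phys. **34**, 251 (1973).

[20] M. J. Colbrook, B. Roman, and A. C. Hansen, Phys. Rev. Lett. **122**, 250201 (2019); P. Hege, M. Moscolari, and S. Teufel, Phys. Rev. B **106**, 155140 (2022).
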